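# Matrix bi-factorisations form a monoidal category: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville and Runkel showed that matrix bi-factorisations of a polynomial form a monoidal category. The difficult step is the invertibility of the unit maps. We deduce it from the relation $d\theta+\theta d=t$ by a two-line computation. The proof quotes no results, and it works for any number of variables, any rank and any commutative base ring. In a separate part we examine the closure of the finite-rank subcategories under tensor product, which the original paper quotes from the literature. We prove it under a natural hypothesis and show that some hypothesis is necessary.

## 1. Statement and previous work

### Definitions

Let $S$ be a commutative ring and $V\in S$. A *factorisation* of $V$ over $S$ is a $\mathbb Z/2$-graded $S$-module with an odd $S$-linear map $d$ such that $d^2=V$. Morphisms are even $S$-linear maps commuting with $d$. Two morphisms are *homotopic* if they differ by $dh+hd$ for an odd $S$-linear $h$.

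Let $k$ be a commutative ring, $R=k[x_1,\dots,x_N]$ and $W\in R$. We regard $R$-bimodules as modules over $k[a,b]$, where $a_i$ and $b_i$ are the left and right actions of $x_i$. A *matrix bi-factorisation* is a factorisation of $W(a)-W(b)$ that is free over $k[a,b]$, of any rank. With morphisms taken up to homotopy, these form a category $\mathrm{MF}(W)$.

The monoidal data of [CR], written without matrices, are as follows.

* The tensor product is $D\otimes D'=D\otimes_RD'$, with $d(m\otimes m')=dm\otimes m'+(-1)^{|m|}m\otimes dm'$. The associator $\alpha$ moves brackets.

* The unit is the exterior algebra $I$ over $k[a,b]$ on odd generators $\theta_1,\dots,\theta_N$, with
$$d_I=\sum_i\Big((a_i-b_i)\frac{\partial}{\partial\theta_i}+\Delta_i\,\theta_i\Big).$$
The $\Delta_i\in k[a,b]$ are difference quotients of $W$. We use only that $\sum_i(a_i-b_i)\Delta_i=W(a)-W(b)$.

* Let $\pi\colon I\to R$ set $\theta=0$ and $a=b=x$. The unit maps $\lambda_D\colon I\otimes D\to D$ and $\rho_D\colon D\otimes I\to D$ are
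$$\lambda_D(e\otimes m)=\pi(e)m,\qquad \rho_D(m\otimes e)=m\pi(e).$$

Suppose that $k=\mathbb C$ and that $W$ is quasi-homogeneous of degree $2$, with $x_j$ of weight $q_j$. A *graded* matrix bi-factorisation carries an action of the group $(\mathbb C,+)$ by even maps $\varphi_\beta$. These are semilinear for $x_j\mapsto e^{\mathrm i\beta q_j}x_j$ and satisfy $\varphi_\beta d=e^{\mathrm i\beta}d\varphi_\beta$. As in [CR], the category $\mathrm{MF}^{\mathrm R}(W)$ has these objects and the same morphisms as $\mathrm{MF}(W)$.

In either category, a subscript $\mathrm f$ denotes the full subcategory of objects isomorphic to one of finite rank.

### The main theorem

**Theorem 1.** *With the data $(\otimes,\alpha,I,\lambda,\rho)$, the categories $\mathrm{MF}(W)$ and $\mathrm{MF}^{\mathrm R}(W)$ are monoidal, for every $N$ and $W$ as above. Hence so are $\mathrm{MF}(W)_{\mathrm f}$ and $\mathrm{MF}^{\mathrm R}(W)_{\mathrm f}$ whenever $\otimes$ restricts to them.*

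For $k=\mathbb C$, the case $N=1$ is [CR, Theorems 2.8 and 2.17]. For general $N$, [CR, Theorem 2.18] treats the finite-rank subcategories, and the authors suspect that this restriction is unnecessary.

### Previous proofs

The substance of the theorem is that $\lambda_D$ and $\rho_D$ are homotopy equivalences.

For $N=1$, [CR, Appendix A.1] writes down candidate inverses and verifies that they are morphisms. It then checks a $4\times4$ homotopy entry by entry, using three auxiliary operator identities. For $N>1$ it uses a different argument. This combines a right inverse, an abstract isomorphism $I\otimes D\cong D$ taken from [KR1, BR], and a cohomological criterion for isomorphisms taken from [KR1].

The best general treatment I know is that of Carqueville and Murfet [CM, §4]; see also [DM]. It works over any base ring and obtains the inverses by homological perturbation. Even without its formulas in terms of Atiyah classes, this method needs four ingredients:

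1. a contraction of a resolution of the diagonal;
2. the perturbation lemma for factorisations;
3. control of the perturbation series;
4. the identification of the perturbed projection and differential with $\lambda_D$ and $d_D$.

### What is new

The contribution is the proof of Theorem 1 in §2. Its idea is that if $\theta$ is a null-homotopy for $t$, then "$\theta/t$" is a null-homotopy for $1$ on the submodule generated by $t$ and $\theta$.

The proof uses no resolution, perturbation lemma, series, filtration or cohomological criterion. The inverse is obtained by factoring a morphism through a quotient, so it need not be guessed and is automatically a morphism. Neither $d_D$ nor the $\Delta_i$ enters the computation.

Two ingredients have precedents. Removing one variable at a time is the method of "excluding a variable" of Khovanov and Rozansky, stated for Koszul factorisations in [KR1, Proposition 9] and [KR2, Proposition 3]. Our lemma is an abstract form of it. Also, for $N=1$ our homotopy agrees up to sign with that of [CR]. The simplification is that one commutation relation does all the checking, and that this relation survives the removal of the other variables.

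### The finite-rank subcategories

Closure of the finite-rank subcategories under $\otimes$ is not proved in [CR] but quoted from [KR1, BR]. It does not hold for every polynomial, so [CR, Theorem 2.18] needs the proviso made in Theorem 1. Sections 3 and 4 treat this separate question and are not used in §2.

Write $\operatorname{Jac}(W)=R/(\partial_1W,\dots,\partial_NW)$.

**Theorem 2.** *Let $k=\mathbb C$, and take all weights to be positive and rational.*

(a) *Suppose that $W=W_2+(\text{terms of weight}<2)$, where $W_2$ has weight $2$ and $\dim\operatorname{Jac}(W_2)<\infty$. Then $\mathrm{MF}(W)_{\mathrm f}$ is closed under $\otimes$. If $W=W_2$, so is $\mathrm{MF}^{\mathrm R}(W)_{\mathrm f}$.*

(b) *If $\dim\operatorname{Jac}(W)=\infty$, then $\mathrm{MF}(W)_{\mathrm f}$ is not closed under $\otimes$. Nor is $\mathrm{MF}^{\mathrm R}(W)_{\mathrm f}$, when it is defined.*

(c) *The polynomial $W=x^6-3x^2+((x+1)y+1)^2$ has only five critical points, but $\mathrm{MF}(W)_{\mathrm f}$ is not closed under $\otimes$.*

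So for $N=1$, and for all quasi-homogeneous $W$, the finite-rank statement holds exactly when the critical points are isolated. I do not classify the remaining $W$ for which it holds, but Theorem 1 applies to all of them.

Part (a) rests on a known finiteness criterion [KR1, Wu], which we reprove. I have not found example (c) in the literature. It shows that the passage to direct summands of finite-rank objects in [DM] cannot be avoided in general.

## 2. Proof of Theorem 1

For a $\mathbb Z/2$-graded $S$-module $Y$, put
$$Y[t,\theta]=\bigoplus_{n\ge0}\big(t^nY\oplus\theta t^nY\big).$$
Here $t$ is even, $\theta$ is odd, $t\theta=\theta t$ and $\theta^2=0$.

**Lemma.** *Let $X=Y[t,\theta]$ be a factorisation over $S$ such that*
$$dt=td,\qquad d\theta+\theta d=t.\tag{$*$}$$
*Then $K=tX+\theta X$ is stable under $d$, and the quotient map $q\colon X\to X/K$ is a homotopy equivalence.*

*Proof.* Stability is immediate from $(*)$. Define an odd $S$-linear map $h$ by
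$$h(t^{n+1}y)=\theta t^ny,\qquad h(y)=h(\theta t^ny)=0\qquad(y\in Y,\ n\geq 0).$$
Then $h(tm)=\theta m$ and $h(\theta m)=0$ for all $m\in X$. By $(*)$,
$$
\begin{aligned}
(dh+hd)(tm)&=d\theta m+\theta dm=tm,\\
(dh+hd)(\theta m)&=h(tm-\theta dm)=\theta m.
\end{aligned}
$$
The map $1-(dh+hd)$ commutes with $d$, because $d^2$ is a scalar, and we have just seen that it kills $K$. It therefore equals $sq$ for a morphism $s\colon X/K\to X$. In particular $sq$ is homotopic to $1$. Since $qh=0$, we have $qsq=q$, and hence $qs=1$. ∎

**The formal axioms.** Write $D=k[a,x]\otimes_kU$ and $D'=k[x,b]\otimes_kU'$, with $U,U'$ free over $k$. Then $D\otimes D'=k[a,x,b]\otimes_kU\otimes_kU'$ is free over $k[a,b]$. Its differential squares to $(W(a)-W(x))+(W(x)-W(b))=W(a)-W(b)$.

If $h$ is a null-homotopy of $f$, then $h\otimes1$ and $1\otimes h$, with the usual sign, are null-homotopies of $f\otimes1$ and $1\otimes f$. So $\otimes$ is a bifunctor on $\mathrm{MF}(W)$.

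Both bracketings of a triple product have the differential $d\otimes1\otimes1+1\otimes d\otimes1+1\otimes1\otimes d$. Hence $\alpha$ is an isomorphism of factorisations. It is natural and satisfies the pentagon axiom because it does so for bimodules.

The map $\pi$ is an even bimodule map with $\pi d_I=0$, so $\lambda_D$ and $\rho_D$ are morphisms, natural in $D$. The triangle axiom is the identity $m\pi(e)\otimes m'=m\otimes\pi(e)m'$.

**The unit maps are invertible.** Let $S=k[a,b]$ and $X=I\otimes D$. Write $x$ for the middle variables and put $t_i=a_i-x_i$. Then
$$X=(S\otimes_kU)[t_1,\theta_1,\dots,t_N,\theta_N],$$
and $\lambda_D$ is the quotient map that sets all $t_i$ and $\theta_i$ to zero.

Each pair $(t_i,\theta_i)$ satisfies $(*)$. Indeed, $d$ is $k[a,x,b]$-linear, and $\theta_i$ anticommutes with every term of $d$ except $t_i\,\partial/\partial\theta_i$, with which its anticommutator is $t_i$.

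The relations $(*)$ for one pair persist after other pairs are set to zero. So $\lambda_D$ is a composite of $N$ quotient maps, each of which is a homotopy equivalence by the Lemma. The same argument applies to $\rho_D$, with $X=D\otimes I$, $t_i=x_i-b_i$ and $\theta_i(m\otimes e)=(-1)^{|m|}m\otimes\theta_ie$. Thus $\mathrm{MF}(W)$ is monoidal.

**Gradings and subcategories.** As in [CR], give $D\otimes D'$ the action $\varphi_\beta\otimes\varphi'_\beta$, and give $\theta_i$ the weight $q_i-1$, so that $d_I$ has weight $1$. The forgetful functor $\mathrm{MF}^{\mathrm R}(W)\to\mathrm{MF}(W)$ is fully faithful and preserves $\otimes$ and $I$. Hence $\mathrm{MF}^{\mathrm R}(W)$ is monoidal. Finally, a full subcategory that contains $I$ and is closed under $\otimes$ is monoidal. This proves Theorem 1. ∎

**Remark.** The inverse in the Lemma is explicit: $s(y)=y-h(dy)$ for $y\in Y$. For $N=1$ this recovers the formula of [CR],
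$$\lambda_D^{-1}=1+\theta\,\frac{d_D(a,b)-d_D(x,b)}{a-x}.$$
The proof also applies unchanged when the left and right potentials differ, as in the bicategory of [CM].

## 3. Closure of the finite-rank subcategories

We prove Theorem 2(a). Call a factorisation over a positively graded polynomial ring *homogeneous* if its even and odd parts are $\mathbb R$-graded modules and $d$ has degree $1$.

Choose an integer $n\geq1$ such that all $nq_i$ are integers. Let $u$ be a new variable of weight $1/n$, and put
$$\widetilde W(x)=u^{2n}W(u^{-nq_1}x_1,\dots,u^{-nq_N}x_N).$$
This polynomial has weight $2$. It equals $W$ at $u=1$ and $W_2$ at $u=0$. Let $S=\mathbb C[a,b,u]$, let $\mathfrak m$ be the ideal generated by its variables, and put $\widetilde V=\widetilde W(a)-\widetilde W(b)$.

**Step 1.** *Let $D,D'$ be homogeneous factorisations of $\widetilde V$, free of finite rank over $S$. Then $X=D\otimes_{\mathbb C[x,u]}D'$ is homotopy equivalent to another such factorisation. If $W=W_2$, the same holds with $u$ omitted.*

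The quotient $\bar X=X/\mathfrak mX$ is a complex of finitely generated $\mathbb C[x]$-modules. Differentiating the matrix identity $\bar d_{D'}^{\,2}=W_2(x)$ shows that each $\partial_iW_2$ acts null-homotopically on $\bar X$. So $\bar X$ has finite-dimensional cohomology.

Splitting $\bar X$ as a complex of graded vector spaces gives an odd map $\bar h$ of degree $-1$ such that $1-(d\bar h+\bar hd)$ has finite rank. Lift $\bar h$ to an odd $S$-linear map $h$ of degree $-1$ on $X$, and put $p=1-(dh+hd)$.

Each graded piece of $X$ is finite-dimensional. Fitting's lemma therefore gives a decomposition into subfactorisations
$$X=X'\oplus X'',\qquad X'=\bigcap_jp^jX,\qquad X''=\bigcup_j\ker p^j.$$
The null-homotopic map $1-p$ is invertible on $X''$, so $X''$ is contractible. The map $p$ is invertible on $X'$ and has finite rank modulo $\mathfrak m$, so $X'/\mathfrak mX'$ is finite-dimensional. The module $X'$ is graded, projective and bounded below. By the graded Nakayama lemma it is free of finite rank.

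**Step 2.** *Every finite-rank $D\in\mathrm{MF}(W)$ is homotopy equivalent to $\widetilde D|_{u=1}$ for some $\widetilde D$ as in Step 1.*

Write $D=\mathbb C[a,b]\otimes U$ and put $L=S\otimes U$, with $U$ in degree $0$. The matrix $\tilde d=u^nd_D(u^{-nq}a,u^{-nq}b)$ acts on $L[u^{-1}]$, has degree $1$ and squares to $\widetilde V$. So $M=L+\tilde dL$ is a finitely generated homogeneous factorisation with $M|_{u=1}=D$. It need not be free.

Choose a finitely generated graded free module $F$ mapping onto $M$. Form the contractible factorisation $G=F\oplus dF$, where $dF$ is a shifted copy of $F$ and $d(f+df')=\widetilde Vf'+df$. The surjection extends to $G$ and gives an exact sequence of homogeneous factorisations
$$0\to M'\to G\to M\to0.$$
It stays exact at $u=1$, since $u-1$ is a non-zero-divisor on every graded module. There it splits as a sequence of modules, since $M|_{u=1}$ is projective. Hence $M'|_{u=1}$ is projective and homotopy equivalent to the shift of $M|_{u=1}$.

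Perform this replacement $2N+2$ times. The shifts cancel, and the resulting graded module $\widetilde D$ is free by Hilbert's syzygy theorem.

Applying Step 1 to $\widetilde D$ and $\widetilde D'$ and setting $u=1$ shows that $\mathrm{MF}(W)_{\mathrm f}$ is closed under $\otimes$.

**Step 3: the graded category.** Let $W=W_2$ and omit $u$. A homogeneous factorisation is a graded object, with $\varphi_\beta=e^{\mathrm i\beta r}$ in degree $r$. For such objects Step 1 is the required statement. The definition in [CR] does not require the action to arise in this way. It therefore remains to show that every finite-rank graded $D$ is homotopy equivalent to a homogeneous one of finite rank.

Put $\varphi=\varphi_{-\mathrm i}$. Grade the finite-dimensional space $D/\mathfrak m^jD$ by placing in degree $r$ the generalised eigenspaces of $\varphi$ whose eigenvalues have modulus $e^r$. This grading is compatible with that of $S$, and $d$ has degree $1$. The degrees occurring in $\mathfrak m^jD/\mathfrak m^{j+1}D$ tend to infinity with $j$. So for each $r$ the degree-$r$ parts stabilise, and they define a subspace $G_r$ of the $\mathfrak m$-adic completion $\widehat D$.

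Lift a homogeneous basis of $D/\mathfrak mD$ to homogeneous elements of $G=\bigoplus_rG_r$. The lifts form a basis of $D/\mathfrak m^jD$ over $S/\mathfrak m^j$ for every $j$. Hence, degree by degree, they form an $S$-basis of $G$. Thus $G$ is a homogeneous factorisation of finite rank with $\widehat G=\widehat D$.

Morphism spaces in $\mathrm{MF}(W)$ between finite-rank objects are finitely generated $S$-modules. As in Step 1, they are killed by all $\partial_iW(a)$ and $\partial_iW(b)$, and hence by a power of $\mathfrak m$. Completion therefore does not change them, and $\widehat G=\widehat D$ implies $G\simeq D$. ∎

## 4. Failure of closure

The *fibre* of a free factorisation of $V$ at a zero of $V$ is the complex obtained by evaluating $d$ there. Its cohomology is a homotopy invariant.

We use a standard consequence of Gaussian elimination. Over the local ring of such a point, a finite-rank factorisation is the direct sum of a contractible one and one whose differential vanishes at the point. The total rank of the second summand is the dimension of the fibre cohomology.

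**Proof of Theorem 2(b).** Let $Z$ be an irreducible component of the critical locus with $\dim Z>0$. After subtracting a constant, we may assume that $W$ vanishes on $Z$.

There is a finite-rank factorisation $E$ of $W$ over $R$ that is not contractible at the generic point of $Z$. If $W=0$, take $E=R$. Otherwise, by Eisenbud's correspondence [E], a sufficiently high syzygy of $\mathcal O_Z$ over $R/(W)$ is the cokernel of a finite-rank factorisation $E$. This syzygy is not free at the generic point of $Z$, because there $\mathcal O_Z$ is the residue field of a non-regular local ring. If $W$ is quasi-homogeneous, then $Z$ is homogeneous and $E$ can be chosen homogeneous.

It follows that the cohomology of $E^\vee\otimes_RE=\operatorname{End}_R(E)$ has support containing $Z$, and so is infinite-dimensional. Also, $E$ and $E^\vee$ have non-zero fibre cohomology at each $z\in Z$. For $D=E(a)\otimes_{\mathbb C}E^\vee(b)$ we have
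$$D\otimes D=E(a)\otimes_{\mathbb C}(E^\vee\otimes_RE)\otimes_{\mathbb C}E^\vee(b).$$
Its fibre at $(z,z)$ has infinite-dimensional cohomology, so $D\otimes D\notin\mathrm{MF}(W)_{\mathrm f}$. ∎

**Proof of Theorem 2(c).** Put $z=(x+1)y+1$, so that $W=x^6-3x^2+z^2$. The critical points are $(x,y)=(-1,0)$ and the four points with $z=0$ and $x\in\{0,1,\pm\mathrm i\}$.

Write $r=a_1$, $s=b_1$, $u=z(a)-z(b)$ and $v=z(a)+z(b)$. Then
$$V:=W(a)-W(b)=(r+s)(r-s)\Gamma+uv,\qquad \Gamma(r,s)=r^4+r^2s^2+s^4-3.$$
The polynomial $\Gamma$ is irreducible, since its projective curve is smooth. The functions $r,s,u,v$ are coordinates on the open set $(r+1)(s+1)\ne0$. Let $Y$ be the hypersurface $V=0$ in this open set. It is a normal threefold, with ordinary double points at
$$A_\xi=(\xi,\xi,0,0),\qquad \xi\in\{1,\mathrm i\}.$$

Write $[f,g]$ for the factorisation of $fg$ given by the $1\times1$ matrices $f$ and $g$. Let
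$$P=[r+s,(r-s)\Gamma]\otimes_{\mathbb C[a,b]}[u,v].$$
The fibre of $P\otimes P$ at $A_\xi$ is the following tensor product over $\mathbb C[x,y]$:
$$[x+\xi,-g]\otimes[x+\xi,g]\otimes[-z,z]\otimes[z,z],\qquad g=(x-\xi)\Gamma(x,\xi).$$
Both $x+\xi$ and $z$ act null-homotopically on it.

* For $\xi=1$ they generate the unit ideal, so the cohomology is zero.
* For $\xi=\mathrm i$ we may invert $x+1$ and use $x,z$ as coordinates. Since $g(-\mathrm i)=0$, the product of the first two factors has two-dimensional cohomology, as does the product of the last two. So the cohomology has dimension $4$.

Suppose that $P\otimes P\simeq E$ with $E$ of finite rank, and let $M$ be the module $\operatorname{coker}(d\colon E_0\to E_1)$ on $Y$. Then $M$ is free at $A_1$.

At $A_{\mathrm i}$, the module $M$ is the sum of a free module and $\operatorname{coker}\phi$, where $\phi\psi=V$ for $2\times2$ matrices $\phi,\psi$ vanishing at $A_{\mathrm i}$. Since $V$ is prime, $\det\phi$ is a unit times $V$. So $\operatorname{coker}\phi$ is reflexive of rank one and not free. The determinant class $c(M)\in\operatorname{Cl}(Y)$ is therefore Cartier at $A_1$ but not at $A_{\mathrm i}$.

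No divisor class has this property. The set $Y\setminus\{u=0\}$ is open in $\mathbb A^3$, so $\operatorname{Cl}(Y)$ is generated by the components of $u=0$:
$$Z_1=\{u=r-s=0\},\qquad Z_2=\{u=r+s=0\},\qquad Z_3=\{u=\Gamma=0\}.$$
Their sum is principal, so $c(M)=n_1Z_1+n_2Z_2$ for some integers $n_1,n_2$. The divisor $Z_2$ misses both points. The local class group at each point is $\mathbb Z$, generated by the plane $Z_1$. Being Cartier at $A_1$ thus forces $n_1=0$, and then $c(M)$ is Cartier at $A_{\mathrm i}$ too. This is a contradiction. ∎
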